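\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abs}[1]{\vert#1\vert}
\def\m{{\mathfrak m}}
\def\Ur{{\mathbb U}}
\def\Urm{{\mathbb U}_{\mathfrak m}}
\def\Sm{{\mathbb S}_{\mathfrak m}}
\def\e{{\varepsilon}}
\def\Iso{{\mathrm{Iso}\,}}
\def\Emb{{\mathrm{Emb}\,}}

\begin{document}
\begin{frontmatter}

\title{Oscillation stability of metric spaces and topological groups
of uncountable density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Nguyen Van Th\'e and Sauer (2009), the unit sphere of the
Urysohn space is oscillation stable. Mbombo and Pestov asked whether this
remains true for Kat\v etov's universal homogeneous space $\Urm$ of
uncountable weight $\m$. We prove that it does if and only if $\m$ is
strongly inaccessible. When the monochromatic copy is allowed to be smaller
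than the ambient space, no large cardinals are needed: in ZFC, the
approximate Ramsey property holds for the class of all metric spaces of
diameter at most one and for the class of all real Banach spaces, with no
restriction on cardinality, dimension or the colouring. Finally, we extend
Hjorth's oscillation theorem from Polish groups to every topological group
having a non-zero continuous left-invariant pseudometric whose density is
not a singular cardinal of countable cofinality. This covers all non-trivial
groups of weight $<\aleph_\omega$ and the isometry group of the sphere of
every $\Urm$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

An ultrahomogeneous metric space $X$ is {\em oscillation stable} if, for
every colouring of $X$ with finitely many colours and every $\e>0$, the
$\e$-neighbourhood of some colour class contains an isometric copy of $X$.
The sphere of $\ell^2$ fails this property, by the solution of the
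distortion problem due to Odell and Schlumprecht \cite{OS}. The sphere of
the Urysohn space $\Ur$ has it. This was proved by Nguyen Van Th\'e and
Sauer \cite{NVTS}, using a reduction from \cite{LANVT}, and again by Bice,
de Rancourt, Hubi\v cka and Kone\v cn\'y \cite{BRHK} by means of the
Carlson--Simpson theorem. Kechris, Pestov and Todorcevic \cite{KPT}
introduced the corresponding notion for topological groups and asked whether
any non-trivial group is oscillation stable; see also \cite{zucker}. They
excluded groups with small open subgroups, and Hjorth \cite{hjorth} excluded
Polish groups.

The non-separable counterparts of $\Ur$ are the spaces $\Urm$ of Kat\v etov
\cite{kat}, defined for infinite cardinals $\m$ such that
\begin{equation}
\label{eq:mn}
\m^{\mathfrak n}\leq\m\quad\mbox{for all }{\mathfrak n}<\m.
\end{equation}
Mbombo and Pestov \cite{MP} discovered that for uncountable $\m$ the group
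$\Iso(\Urm)$ is very different from $\Iso(\Ur)$. They went on to ask whether
the unit sphere of $\Urm$ is oscillation stable, and proposed its isometry
group as a test case for Hjorth's theorem outside the Polish setting.

The answer to the first question depends on the cardinal. We show that for
uncountable $\m$ {\em the unit sphere of $\Urm$ is oscillation stable if and
only if $\m$ is strongly inaccessible} (Theorem \ref{th:main}). Thus it is
not oscillation stable for $\m=\aleph_1$ under CH, nor for any successor
cardinal under GCH. The positive half uses no partition theorem, and for
$\m=\aleph_0$ it gives a short proof of the theorem of Nguyen Van Th\'e and
Sauer.

The obstruction disappears if one looks for copies of a smaller space, and
then much more is true. Let $A$ and $B$ be any two metric spaces of diameter
$\leq 1$, or any two real Banach spaces. We prove that {\em there is a space
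$Y$ of the same kind such that every finite colouring of the isometric
embeddings $A\to Y$ is $\e$-monochromatic on the embeddings of $A$ into some
copy of $B$} (Theorem \ref{th:ramsey}). This approximate Ramsey property was
known for finite metric spaces \cite{pestov02,nesetril} and for
finite-dimensional normed spaces \cite{BLLM}. For infinite metric spaces,
Shelah and Verner \cite{SV} treat colourings of points and rescaled copies.
In our theorem the coloured objects may themselves be infinite, and the
colouring is arbitrary. Discrete Ramsey theory has no such result: by
Erd\H os and Rado \cite{ER}, the countably infinite subsets of any set can
be $2$-coloured with no infinite homogeneous set.

For groups we obtain the following. {\em If $G$ is oscillation stable, then
the density of every non-zero continuous left-invariant pseudometric on $G$
is a singular cardinal of countable cofinality} (Theorem \ref{th:hjorth}).
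This contains Hjorth's theorem. It also rules out all non-trivial groups of
weight $<\aleph_\omega$, all metrizable groups whose weight has uncountable
cofinality, and the groups proposed in \cite{MP}. It does not settle the
question of \cite{KPT} in full, as we are unable to exclude the singular
case.

Several ideas are borrowed. Lemma \ref{l:kalton} is a version of a result of
Kalton \cite{kalton} on interlacing graphs. The pseudometric in Section
\ref{s:stable} is modelled on the description of the Urysohn sphere by
sequences in \cite{BRHK}, and the slowly varying weights of Section
\ref{s:ramsey} go back to Gowers \cite{gowers}. Lemma \ref{l:chain} is a
metric form of Sierpi\'nski's colouring of pairs by a well-ordering, and the
diagonal construction in Lemma \ref{l:drop} follows one case of Melleray's
proof \cite{melleray} of Hjorth's theorem.

\section{The sphere $\Sm$ and words of transfinite length}

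We work in ZFC. By K\"onig's theorem, a cardinal satisfying (\ref{eq:mn}) is
regular. It is a {\em strong limit} if $2^{\mathfrak n}<\m$ for all
${\mathfrak n}<\m$. The regular strong limits are $\aleph_0$ and the
strongly inaccessible cardinals.

A function $k$ on a metric space is {\em Kat\v etov} if
\[\abs{k(x)-k(y)}\leq d(x,y)\leq k(x)+k(y)\quad\mbox{for all }x,y.\]
A $1$-Lipschitz function which majorizes a Kat\v etov function is again
Kat\v etov.

Assume (\ref{eq:mn}). By \cite{kat}, there is up to isometry exactly one
complete metric space $\Urm$ of density $\m$ which contains all metric
spaces of density $\leq\m$ and in which isometries between subsets of
cardinality $<\m$ extend to isometries of $\Urm$ onto itself. By uniqueness,
all spheres of positive radius in $\Urm$ are similar. It is convenient to
use a sphere of radius $1/2$, which we denote by $\Sm$. It is complete, of
diameter $1$ and density $\m$. By adjoining a centre at distance $1/2$ from
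all points, one reads off the following properties from those of $\Urm$.

\begin{itemize}
\item[(U)] Every metric space of diameter $\leq 1$ and density $\leq\m$
embeds isometrically into $\Sm$.
\item[(H)] Every isometry between subsets of $\Sm$ of cardinality $<\m$
extends to an element of $\Iso(\Sm)$.
\item[(E)] Every $[0,1]$-valued Kat\v etov function on a subset of $\Sm$ of
cardinality $<\m$ is the restriction of $d(y,-)$ for some $y\in\Sm$.
\end{itemize}

Now let $\m$ be any regular infinite cardinal. A {\em word} over a non-empty
alphabet $\Sigma$ is a sequence $s$ in $\Sigma$ of ordinal length
$\abs{s}<\m$. We write $s\sqsubseteq t$, and call $t$ an {\em extension} of
$s$, if $s$ is an initial segment of $t$ (possibly $s=t$). A set $D$ of
words is {\em dense above} $u$ if each extension of $u$ has an extension in
$D$. Both of our positive results rest on the following pigeonhole
principle.

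\begin{lemma}
\label{l:pigeon}
If the set of extensions of a word $s$ is covered by fewer than $\m$ sets,
then one of them is dense above some extension of $s$.
\end{lemma}

\begin{pf}
Suppose not, and list the sets as $D_c$, $c<\nu$, where $\nu<\m$. By
recursion we find an increasing sequence of extensions $t_c$ of $s$ such
that $t_c$ has no extension in $D_c$. By regularity, all the unions taken on
the way have length $<\m$. The union of the whole sequence extends $s$ and
lies in no $D_c$, a contradiction.
\end{pf}

\section{A function oscillating on every copy of $\Sm$}

Write $[C]^N$ for the set of strictly increasing $N$-tuples from a set of
ordinals $C$. Tuples $\xi$ and $\zeta$ {\em interlace} if
$\xi_1<\zeta_1<\xi_2<\dots<\xi_N<\zeta_N$.

\begin{lemma}[cf.\ Kalton \cite{kalton}]
\label{l:kalton}
Let $\m$ be regular and uncountable, and let $\e>0$. Let $\mathcal F$ be a
family of fewer than $\m$ functions $F\colon[\m]^N\to[0,1]$, each satisfying
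$\abs{F(\xi)-F(\zeta)}\leq\e$ whenever $\xi$ and $\zeta$ interlace. Then
there is a closed unbounded $C\subseteq\m$ such that every $F\in\mathcal F$
has oscillation at most $3\e$ on $[C]^N$.
\end{lemma}

\begin{pf}
An intersection of fewer than $\m$ closed unbounded sets is closed
unbounded, so it suffices to treat one function $F$. Divide $[0,1]$ into
finitely many intervals of length $\leq\e$, and colour each $N$-tuple by the
interval containing its $F$-value. By downward recursion on the length, give
each shorter tuple $\sigma$ a colour which $\sigma^\frown\beta$ has for
unboundedly many $\beta$. Let $J$ be the colour of the empty tuple.

For $\sigma$ of colour $J$ and length $<N$, and for $\delta<\m$, choose
$h(\sigma,\delta)>\delta$ so that $\sigma^\frown h(\sigma,\delta)$ is an
increasing tuple of colour $J$. Let $C$ be the closed unbounded set of
non-zero ordinals closed under $h$. Given $\zeta\in[C]^N$, put
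$\xi_1=h(\emptyset,0)$ and $\xi_{k+1}=h((\xi_1,\dots,\xi_k),\zeta_k)$. Then
$\xi$ and $\zeta$ interlace and $F(\xi)\in J$. Hence $F(\zeta)$ is within
$\e$ of $J$.
\end{pf}

\begin{theorem}
\label{th:neg}
Suppose $\m$ satisfies (\ref{eq:mn}) and is not a strong limit. Then there
is a bounded $1$-Lipschitz function on $\Sm$ whose oscillation on every
isometric copy of $\Sm$ is at least $1/16$.
\end{theorem}

\begin{pf}
Fix a cardinal $\lambda$ with $\lambda<\m\leq 2^\lambda$. Since $\m$ is
uncountable, $\Sm$ has cardinality $\m^{\aleph_0}=\m$. Write it as the union
of an increasing chain of non-empty sets $M_\alpha$, $\alpha<\m$, each of
cardinality $<\m$. The pseudometrics
\[d_\alpha(x,y)=\sup_{z\in M_\alpha}\abs{d(x,z)-d(y,z)}\]
increase with $\alpha$ and are bounded by $d$. Therefore the function
\begin{equation}
\label{eq:f}
f(x)=\sup_{\alpha,\beta<\m}\min\left\{d(x,M_\alpha)-\tfrac14,\
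\tfrac14-d(x,M_\beta),\ d_\alpha(x,M_\beta)\right\}
\end{equation}
is bounded and $1$-Lipschitz. Let $Y\subseteq\Sm$ be isometric to $\Sm$.

{\em We first find $y\in Y$ with $f(y)\geq 1/16$.} By (U) there are points
$e_i\in Y$, $i<\m$, at mutual distance $1$. Choose $\alpha$ so that
$e_i\in M_\alpha$ for all $i<\lambda$. A point of $M_\alpha$ is at distance
$<1/2$ from at most one $e_i$, so some $e=e_j$ satisfies
$d(e,M_\alpha)\geq 1/2$. Choose $\beta$ with $e\in M_\beta$. For each
$S\subseteq\lambda$, property (E) gives $y_S\in Y$ with
\[d(y_S,e)=\tfrac18,\qquad d(y_S,e_i)=\tfrac78\ \ (i\in S),\qquad
d(y_S,e_i)=1\ \ (i\in\lambda\setminus S).\]
These points are at mutual $d_\alpha$-distance at least $1/8$, and there are
$2^\lambda>\abs{M_\beta}$ of them. So one of them, $y$, satisfies
$d_\alpha(y,M_\beta)\geq 1/16$. As $d(y,M_\alpha)\geq 3/8$ and
$d(y,M_\beta)\leq 1/8$, we get $f(y)\geq 1/16$.

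{\em Next, given $N$, we find $y\in Y$ with $f(y)\leq 3/(2N)$.} In
$\ell^\infty(\m)$ consider the constant function $1/4$ and the functions
\[v_\xi=\frac1{2N}\sum_{k=1}^N {\mathbf 1}_{[0,\xi_k)},\qquad
\xi\in[\m]^N.\]
Embed this set isometrically into $Y$ by (U), and denote the images by $o$
and $y_\xi$. We have $d(o,y_\xi)\leq 1/4$. The distance $d(y_\xi,y_\zeta)$
equals $1/(2N)$ if $\xi$ and $\zeta$ interlace, and equals $1/2$ if
$\xi_N<\zeta_1$.

Choose $\alpha_0$ with $o\in M_{\alpha_0}$, and apply Lemma \ref{l:kalton}
to the functions $\xi\mapsto d(y_\xi,z)$, $z\in M_{\alpha_0}$. We obtain an
unbounded set $C$ such that $\{y_\xi\colon\xi\in[C]^N\}$ has
$d_{\alpha_0}$-diameter at most $3/(2N)$. Taking tuples which lie one above
another, we find in this set $\m$ points at mutual $d$-distance $1/2$.
Choose $\beta_0$ so that $M_{\beta_0}$ contains one of them. As
$\abs{M_{\beta_0}}<\m$, another one, $y$, satisfies
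$d(y,M_{\beta_0})\geq 1/4$.

Now examine (\ref{eq:f}) at $y$. If $\alpha\geq\alpha_0$, the first term of
the minimum is $\leq 0$. If $\beta\leq\beta_0$, the second term is $\leq 0$.
In the remaining case the third term is at most
$d_{\alpha_0}(y,M_{\beta_0})\leq 3/(2N)$.

Thus $\inf_Y f\leq 0$ and $\sup_Y f\geq 1/16$.
\end{pf}

\section{Oscillation stability of $\Sm$ for strong limit cardinals}
\label{s:stable}

For sequences $x,y\in[0,1]^{\m}$ put
\begin{equation}
\label{eq:rho}
\rho(x,y)=\sup_{\gamma<\m}\min\Big\{\abs{x_\gamma-y_\gamma},\
\inf_{\beta<\gamma}(x_\beta+y_\beta)\Big\},
\end{equation}
where the empty infimum is $1$. Clearly $\rho$ is bounded by the supremum
distance. Also, $\rho(x,y)=0$ if $x$ and $y$ agree up to and including a
position where both vanish. Let $W$ be the set of sequences having at least
one zero entry.

\begin{lemma}
\label{l:W}
Assume (\ref{eq:mn}). There is a map $J\colon W\to\Sm$ with
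$d(Jx,Jy)=\rho(x,y)$ for all $x,y\in W$.
\end{lemma}

\begin{pf}
We check the triangle inequality for $\rho$. Let $a=\rho(x,y)$ and
$b=\rho(y,z)$, and fix $\gamma$. If $\abs{x_\beta-y_\beta}\leq a$ and
$\abs{y_\beta-z_\beta}\leq b$ for all $\beta\leq\gamma$, then
$\abs{x_\gamma-z_\gamma}\leq a+b$. Otherwise let $\delta\leq\gamma$ be the
first position where one of these inequalities fails. By symmetry we may
assume $\abs{x_\delta-y_\delta}>a$. Then
$\inf_{\beta<\delta}(x_\beta+y_\beta)\leq a<1$ by (\ref{eq:rho}). Since
$z_\beta\leq y_\beta+b$ for $\beta<\delta$, we get
$\inf_{\beta<\gamma}(x_\beta+z_\beta)\leq a+b$. Hence $\rho(x,z)\leq a+b$.

So $\rho$ is a pseudometric bounded by $1$. The eventually zero sequences
with rational entries are $\rho$-dense in $W$, and by (\ref{eq:mn}) there
are $\m$ of them. Apply (U) to the metric quotient of $W$.
\end{pf}

\begin{theorem}
\label{th:pos}
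Let $\m$ be $\aleph_0$ or strongly inaccessible. For every colouring of
$\Sm$ with fewer than $\m$ colours and every $\e>0$, the $\e$-neighbourhood
of some colour class contains an isometric copy of $\Sm$.
\end{theorem}

\begin{pf}
Give $x\in W$ the colour of $Jx$. Sequences at $\rho$-distance zero then
have the same colour. Fix an integer $n\geq 2$ with $1/n<\e$.

{\em Good words.} For $0\leq j<n$ let $T_j$ be the set of words over the
alphabet $\{j,j+1,\dots,n\}$. Call $s\in T_0$ {\em $(0,c)$-good} if it
contains the letter $0$ and the sequence $s/n$, continued by zeros, has
colour $c$. In this case every continuation of $s/n$ to an element of $W$
has colour $c$. For $j\geq 1$, call $s\in T_j$ {\em $(j,c)$-good} if each
extension of $s$ in $T_j$ has a $(j-1,c)$-good extension in $T_{j-1}$. For
all $j$,
\begin{equation}
\label{eq:persist}
\mbox{an extension in $T_j$ of a $(j,c)$-good word is $(j,c)$-good.}
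\end{equation}

Every $s\in T_j$ has an extension which is $(j,c)$-good for some $c$. For
$j=0$, append a zero. For $j\geq 1$, let $D_c$ be the set of words in $T_j$
having a $(j-1,c)$-good extension. By induction these sets cover $T_j$. By
Lemma \ref{l:pigeon}, applied in $T_j$, some $D_c$ is dense above an
extension $u\in T_j$ of $s$, and this $u$ is $(j,c)$-good.

Fix a colour $c$ and an $(n-1,c)$-good word $u$. From now on we say
``$j$-good'' for ``$(j,c)$-good''.

{\em The recursion.} We construct Kat\v etov functions
$k_\gamma\colon\Sm\to[0,1]$, $\gamma<\m$. At each stage, the functions
chosen so far assign to every $x\in\Sm$ the word $a_x$ with letters
$a_x(\gamma)=\lceil nk_\gamma(x)\rceil$. Alongside it we build a word
$s_x\in T_0$ of the same length, with
\begin{equation}
\label{eq:shadow}
s_x(\gamma)\in\{a_x(\gamma),\,a_x(\gamma)-1\}.
\end{equation}
The {\em level} $l(x)$ is the least letter of $a_x$, except that $l(x)=1$ if
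this letter is $0$, and $l(x)=n$ if $a_x$ is empty. Levels can only decrease
as the construction proceeds. The condition to be maintained is
\begin{center}
$(\star)$\quad for every $x\in\Sm$, the word $s_x$ is $(l(x)-1)$-good.
\end{center}
To begin, put $k_\gamma\equiv 1$ for $\gamma<\abs{u}$, and $s_x=u$ for all
$x$. Then (\ref{eq:shadow}) and $(\star)$ hold.

{\em Claim. Suppose $(\star)$ holds, and let $k\colon\Sm\to[0,1]$ be a
Kat\v etov function with $\lceil nk(x)\rceil\geq l(x)-1$ for all $x$. Then
one can append $k$, followed by fewer than $\m$ further Kat\v etov
functions, so that $(\star)$ holds again.}

Append $k$, and add the letter $\lceil nk(x)\rceil$ to $s_x$. By
(\ref{eq:persist}), condition $(\star)$ persists at each point whose level
has not changed. At any other point the level has dropped by exactly one, to
the value $j=\lceil nk(x)\rceil\geq 1$, and $s_x$ is $j$-good. Call these
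points {\em waiting}.

Divide $\Sm$ into classes according to the present value of the pair
$(a_x,s_x)$. Since $\m$ is a strong limit, there are fewer than $\m$
classes. The waiting points form a union of classes, and we treat these
classes one after another. All the functions to be appended have the form
\[k^{(i)}=\min\{1,\,k+i/n\},\qquad 0\leq i\leq n,\]
and so are Kat\v etov. The letter
$\lceil nk^{(i)}(x)\rceil=\min\{n,\lceil nk(x)\rceil+i\}$ is constant on
each class and is at least $\lceil nk(x)\rceil$. In particular, no level
changes any further.

Let $P$ be the class under treatment, $j$ its level, and $s$ the common
current value of $s_x$ on $P$. As $s$ is $j$-good, there is a word
$t\in T_{j-1}$ such that $s^\frown t$ is $(j-1)$-good. For each letter $p$
of $t$ in turn, append the function $k^{(i)}$ with $i=\max\{p-j,0\}$. For
$x\in P$ the new letter of $a_x$ is $\max\{p,j\}$, so (\ref{eq:shadow})
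allows us to add $p$ to $s_x$. For $x\notin P$, add to $s_x$ the new letter
of $a_x$.

After this, $(\star)$ holds on $P$, and $s_x$ is still constant on every
class. Outside $P$, the added letters are at least $\lceil nk(x)\rceil$.
This number is always $\geq l(x)-1$, and it equals $l(x)$ at waiting points.
So by (\ref{eq:persist}), at successor and limit steps alike, $(\star)$ is
kept wherever it already held, and $s_x$ remains $l(x)$-good on the waiting
classes not yet treated. By regularity, fewer than $\m$ functions are
appended altogether. The Claim is proved.

Well-order a dense set $Z\subseteq\Sm$ in type $\m$. For each $z\in Z$ in
turn, apply the Claim successively to the Kat\v etov functions
\[\max\{d(z,-),\,i/n\},\qquad i=n,n-1,\dots,0.\]
The first of them is the constant $1$. For each later one, the letter at $x$
is at most one less than the letter given by its predecessor in this list.
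The latter is a non-zero letter of $a_x$, hence is $\geq l(x)$. So the Claim
does apply. Condition $(\star)$ survives at limit stages by
(\ref{eq:persist}), because each $l(x)$ is eventually constant. By
regularity, the construction has length exactly $\m$.

{\em The copy.} For $z\in Z$ let $Kz=(k_\gamma(z))_{\gamma<\m}$. One of the
$k_\gamma$ is $d(z,-)$, so $Kz\in W$. For $z,z'\in Z$ and all
$\beta,\gamma$ we have
\[\abs{k_\gamma(z)-k_\gamma(z')}\leq d(z,z')\leq k_\beta(z)+k_\beta(z'),\]
with equality on the left when $k_\gamma=d(z,-)$. Therefore
$\rho(Kz,Kz')=d(z,z')$, and $JK$ extends to an isometric embedding of $\Sm$
into itself.

Once $d(z,-)$ has been treated, $l(z)=1$ and $s_z$ is $0$-good. So the final
sequence $s_z/n\in W$ has colour $c$. By (\ref{eq:shadow}),
$\rho(Kz,s_z/n)\leq 1/n$. Thus every point of $JK(Z)$, and so of its
closure, is at distance at most $1/n<\e$ from the class of colour $c$.
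\end{pf}

We can now answer the question of Mbombo and Pestov.

\begin{theorem}
\label{th:main}
Let $\m$ be an uncountable cardinal satisfying (\ref{eq:mn}). The unit
sphere of $\Urm$ is oscillation stable if and only if $\m$ is strongly
inaccessible.
\end{theorem}

\begin{pf}
Sufficiency is Theorem \ref{th:pos}. If $\m$ is not strongly inaccessible,
take $f$ from Theorem \ref{th:neg}, and colour $\Sm$ by dividing the range
of $f$ into finitely many intervals of length $1/64$. On the
$1/64$-neighbourhood of a colour class the oscillation of $f$ is at most
$3/64<1/16$. So this neighbourhood contains no copy of $\Sm$.
\end{pf}

\section{Ramsey property of infinite metric spaces and Banach spaces}
\label{s:ramsey}

In this section $\m$ is an arbitrary regular uncountable cardinal. The next
lemma plays the part of the Hales--Jewett theorem for alphabets of any size.
An {\em $N$-chain} is a sequence of words
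$s_1\sqsubseteq\dots\sqsubseteq s_N$.

\begin{lemma}
\label{l:hj}
Let $\pi_i\colon\Omega\to\Sigma$, $i\in I$, be fewer than $\m$ surjections
between non-empty sets, and let $\Omega_0\subseteq\Omega$ have cardinality
$<\m$. Colour the $N$-chains over $\Sigma$ with fewer than $\m$ colours.
Then there are a colour $c$, ordinals $\alpha_0\leq\dots\leq\alpha_N<\m$ and
a word $g$ over $\Omega$ of length $\alpha_N$ such that:
\begin{itemize}
\item[(a)] on each interval $[\alpha_{k-1},\alpha_k)$, the word $g$ takes
all values in $\Omega_0$;
\item[(b)] for each $i\in I$ there is a chain $(s^i_1,\dots,s^i_N)$ of
colour $c$ with $\alpha_{k-1}\leq\abs{s^i_k}\leq\alpha_k$ for all $k$, and
$s^i_N(\gamma)=\pi_i(g(\gamma))$ for $\alpha_0\leq\gamma<\abs{s^i_N}$.
\end{itemize}
\end{lemma}

\begin{pf}
For an $N$-chain $\sigma$ let $u(\sigma)$ be its last word. By downward
recursion on $k<N$, use Lemma \ref{l:pigeon} to assign to each $k$-chain
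$\sigma$ a colour and a word $u(\sigma)$, extending all words of $\sigma$,
such that
\[\{s\colon\ \sigma^\frown s\mbox{ is a chain of the same colour as }
\sigma\}\ \mbox{ is dense above }u(\sigma).\]
Let $c$ be the colour of the empty chain, and put
$\alpha_0=\abs{u(\emptyset)}$.

For a word $g$ over $\Omega$ of length $\geq\alpha_0$, let $g^i$ be the word
over $\Sigma$ of the same length which equals $u(\emptyset)$ below
$\alpha_0$ and $\pi_i\circ g$ from $\alpha_0$ on. Since $\pi_i$ is onto,
every extension of $g^i$ has the form $h^i$ for some $h\sqsupseteq g$.

Start with any $g$ of length $\alpha_0$ and extend it in $N$ rounds. Before
round $k$ we have $\abs{g}=\alpha_{k-1}$, and for each $i$ a chain
$\sigma^i=(s^i_1,\dots,s^i_{k-1})$ of colour $c$ with
$u(\sigma^i)\sqsubseteq g^i$. Go through $I$ in some well-order, taking
unions at limits. At step $i$, choose $s^i_k$ extending the current $g^i$ so
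that ${\sigma^i}^\frown s^i_k$ has colour $c$. Then extend $g$ so that $g^i$
becomes $u({\sigma^i}^\frown s^i_k)$. End the round by appending all letters
of $\Omega_0$, and let $\alpha_k$ be the resulting length. It is less than
$\m$ by regularity. After round $N$, properties (a) and (b) hold.
\end{pf}

Let $L_\m$ be the Banach space of bounded real functions on $\m$ whose
support has cardinality $<\m$, with the supremum norm. Let $Q_\m$ be its
metric subspace of $[0,1]$-valued functions. For metric spaces, $\Emb(A,B)$
denotes the set of isometric embeddings with the supremum distance. For
Banach spaces it denotes the set of linear isometric embeddings with the
operator norm distance.

\begin{theorem}
\label{th:ramsey}
Let either $A,B$ be metric spaces of diameter $\leq 1$ and $Y=Q_\m$, or
$A,B$ be real Banach spaces and $Y=L_\m$. Suppose $B$ has density $<\m$ and
$I\subseteq\Emb(A,B)$ is non-empty of cardinality $<\m$. Then for every
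colouring of $\Emb(A,Y)$ with fewer than $\m$ colours and every $\e>0$,
there is $T\in\Emb(B,Y)$ such that $\{T\circ i\colon i\in I\}$ lies in the
$\e$-neighbourhood of one colour class.
\end{theorem}

For given $A$ and $B$, one may take $I=\Emb(A,B)$ by choosing $\m$ large
enough. This is the form stated in the Introduction.

\begin{pf}
In the metric case, let $\Sigma$ and $\Omega$ be the sets of $1$-Lipschitz
functions into $[0,1]$ on $A$ and on $B$ respectively. In the linear case,
let them be the unit balls of $A^*$ and $B^*$. For $i\in I$, the map
$\pi_i(\varphi)=\varphi\circ i$ takes $\Omega$ onto $\Sigma$, by the McShane
extension theorem or the Hahn--Banach theorem. Let $\Omega_0$ consist of the
distance functions, or of norming functionals, of the points of a dense
subset of $B$ of cardinality $<\m$. Then
\begin{equation}
\label{eq:norming}
d(y,y')=\sup_{\varphi\in\Omega_0}\abs{\varphi(y)-\varphi(y')}
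\quad\mbox{for }y,y'\in B.
\end{equation}

Fix $n$ with $2/n<\e$. Put $N=2n$ and $\theta(k)=\min\{k,2n-k\}/n$. To a
tuple of ordinals $\beta=(\beta_1\leq\dots\leq\beta_N)$ attach the weight
\[w_\beta(\gamma)=\theta\big(\abs{\{k\colon\beta_k\leq\gamma\}}\big).\]
It takes values in $[0,1]$, vanishes outside $[\beta_1,\beta_N)$, and equals
$1$ on $[\beta_n,\beta_{n+1})$. A chain $\sigma=(s_1,\dots,s_N)$ over
$\Sigma$, with lengths $\beta_k=\abs{s_k}$, defines a map
$\Phi_\sigma\colon A\to Y$ by
\[\Phi_\sigma(x)(\gamma)=w_\beta(\gamma)\cdot s_N(\gamma)(x)\]
for $\gamma<\beta_N$, and by zero for $\gamma\geq\beta_N$. If some element
of $\Emb(A,Y)$ is at distance $\leq 1/n$ from $\Phi_\sigma$, give $\sigma$
the colour of one such element. Otherwise give it an extra colour.

Apply Lemma \ref{l:hj}. Put $\alpha=(\alpha_1,\dots,\alpha_N)$ and define
$T\colon B\to Y$ by
\[T(y)(\gamma)=w_\alpha(\gamma)\cdot g(\gamma)(y)\]
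for $\gamma<\alpha_N$, and by zero for $\gamma\geq\alpha_N$. This map is
$1$-Lipschitz, and linear in the linear case. It is isometric by
(\ref{eq:norming}) and by property (a) for the interval
$[\alpha_n,\alpha_{n+1})$.

Fix $i\in I$. Let $\sigma$ be the chain given by (b), and $\beta$ its tuple
of lengths. Because $\alpha_{k-1}\leq\beta_k\leq\alpha_k$, the numbers of
entries $\leq\gamma$ in $\alpha$ and in $\beta$ differ by at most one. Hence
$\abs{w_\alpha-w_\beta}\leq 1/n$. Both weights vanish outside
$[\alpha_0,\alpha_N)$, and for $\gamma$ in this interval
\[T(ix)(\gamma)-\Phi_\sigma(x)(\gamma)
=\big(w_\alpha(\gamma)-w_\beta(\gamma)\big)\cdot g(\gamma)(ix).\]
So the embedding $T\circ i$ is within $1/n$ of $\Phi_\sigma$. It follows
that $c$ is not the extra colour, and that $T\circ i$ is within $2/n$ of an
embedding of colour $c$.
\end{pf}

Recall that $f$ is {\em left uniformly continuous} on a topological group if
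$\abs{f(x)-f(y)}$ is uniformly small when $x^{-1}y$ is close to the
identity.

\begin{corollary}
\label{c:small}
Let $\m$ be uncountable and satisfy (\ref{eq:mn}). Give $G=\Iso(\Sm)$ either
the topology of simple convergence or the finer topology of uniform
convergence on sets of cardinality $<\m$. Let $f$ be a bounded left
uniformly continuous function on $G$, and let $\e>0$. Then every
$D\subseteq G$ of cardinality $<\m$ has a left translate on which $f$ has
oscillation at most $\e$.
\end{corollary}

\begin{pf}
The space $Q_\m$ has cardinality $\m$ and embeds into $\Sm$, so Theorem
\ref{th:ramsey} holds with $Y=\Sm$. Choose $\delta>0$ and $A\subseteq\Sm$ of
cardinality $<\m$ such that $\sup_{a\in A}d(ga,ha)<\delta$ implies
$\abs{f(g)-f(h)}<\e/3$. By (H), each $j\in\Emb(A,\Sm)$ extends to some
$g_j\in G$. Divide the range of $f$ into finitely many intervals of length
$\e/3$, and colour $j$ by the interval containing $f(g_j)$. Apply the
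theorem with $B=DA$, $I=\{h\vert_A\colon h\in D\}$ and $\delta$, and extend
the resulting $T$ to $g\in G$. Then $f(gD)$ lies within $\e/3$ of one of the
intervals.
\end{pf}

For finite $D$ this conclusion is equivalent to extreme amenability
(\cite{P06}, Chapter 2). So $\Iso(\Sm)$ is extremely amenable even in the
finer topology.

\section{Hjorth's theorem for non-separable groups}

Let $G$ be a Hausdorff topological group. Its completion $\hat G$ in the
left uniformity is a topological semigroup \cite{RD}. Left uniformly
continuous functions and continuous left-invariant pseudometrics $d$ extend
to $\hat G$, and $d(\eta x,\eta y)=d(x,y)$ for all $\eta,x,y\in\hat G$.

The group $G$ is {\em oscillation stable} if for every bounded left
uniformly continuous $f\colon G\to\mathbb R$ and every $\e>0$ there is
$\eta\in\hat G$ such that $f$ has oscillation $<\e$ on $\eta G$. This agrees
with the definition by right ideals in \cite{KPT}, as $\eta G$ is dense in
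$\eta\hat G$. In such a group one $\eta$ can be chosen to serve finitely
many functions at once. Indeed, $x\mapsto f(\eta x)$ is again bounded and
left uniformly continuous, and $\eta\eta'G$ lies in the closure of $\eta G$.

Below, $d$ is a continuous left-invariant pseudometric on $G$. The balls
$B_t=\{x\in G\colon d(e,x)\leq t\}$ are symmetric and satisfy
$B_sB_t\subseteq B_{s+t}$. Let $N(r)$ be the least cardinality of a cover of
$G$ by sets of $d$-diameter $\leq r$.

\begin{lemma}
\label{l:chain}
Let $G$ be oscillation stable and $d$ bounded. Let
$(M_\alpha)_{\alpha<\kappa}$ be an increasing chain of non-empty subsets of
$G$, and let $h\in G$ and $\e>0$. Then there is $\eta\in\hat G$ such that
\[d(xh,M_\alpha)\leq d(x,M_\alpha)+\e\quad
\mbox{for all }x\in\eta G,\ \alpha<\kappa.\]
\end{lemma}

\begin{pf}
Let $R$ be a finite $\e/8$-net in the range of $d$. For $r\in R$ and
$x\in\hat G$ put
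\[f_r(x)=\sup_{\alpha<\kappa}
\min\{r-d(x,M_\alpha),\ d(xh,M_\alpha)-r\}.\]
We have $\abs{f_r(x)-f_r(y)}\leq\max\{d(x,y),d(xh,yh)\}$, so these bounded
functions are left uniformly continuous. Choose $\eta$ so that each has
oscillation $<\e/4$ on $\eta G$.

Suppose the conclusion fails for some $x$ and $\alpha$. Enlarging $R$
beforehand, we may assume it is an $\e/8$-net in the whole interval
$[0,\sup d]$. Take $r\in R$ within $\e/8$ of the mean of $d(x,M_\alpha)$ and
$d(xh,M_\alpha)$. Then $f_r(x)>3\e/8$, and so $f_r>0$ throughout $\eta G$.
Thus for every $y\in\eta G$ there is $\beta$ with
$d(y,M_\beta)<r<d(yh,M_\beta)$. Consequently the ordinal
$o(y)=\min\{\beta\colon d(y,M_\beta)<r\}$ is defined on $\eta G$ and
satisfies $o(y)<o(yh)$. But then
$o(\eta)>o(\eta h^{-1})>o(\eta h^{-2})>\dots$, which is impossible.
\end{pf}

\begin{lemma}
\label{l:local}
Let $G$ be oscillation stable and $d$ bounded, and suppose $\kappa=N(a)$ is
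infinite. For all $h\in G$ and $t,\e>0$, the set $B_th$ is covered by fewer
than $\kappa$ sets of diameter $\leq a+2t+\e$.
\end{lemma}

\begin{pf}
Cover $G$ by non-empty sets $P_\beta$, $\beta<\kappa$, of diameter $\leq a$,
and put $M_\alpha=\bigcup_{\beta\leq\alpha}P_\beta$. Take $\eta$ from Lemma
\ref{l:chain}, with $\e/4$ in place of $\e$. As $G$ is dense in $\hat G$,
there is $\alpha<\kappa$ with $d(\eta,M_\alpha)<\e/4$. For $u\in B_t$ we get
\[d(\eta uh,M_\alpha)\leq d(\eta u,M_\alpha)+\e/4<t+\e/2.\]
So the sets $\{x\in G\colon d(\eta x,P_\beta)<t+\e/2\}$, $\beta\leq\alpha$,
form the required cover.
\end{pf}

\begin{lemma}
\label{l:drop}
Let $G$ be oscillation stable and $r>0$. If $N(r)$ is infinite, then
$N(100r)<N(r)$.
\end{lemma}

\begin{pf}
Rescale $d$ so that $r=1$. Truncating it at $101$ changes neither $N(1)$ nor
$N(100)$, so we may assume $d$ bounded. Suppose $N(1)=N(100)=\kappa$. By
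Lemma \ref{l:local}, for all $h\in G$ and $t>0$,
\begin{equation}
\label{eq:E}
B_th\subseteq E(t,h)\,B_{2t+2}\quad\mbox{for some }E(t,h)\subseteq G
\mbox{ with }\abs{E(t,h)}<\kappa.
\end{equation}
Using (\ref{eq:E}) three times, from left to right, we obtain for all
$z,z',c\in G$
\begin{equation}
\label{eq:three}
B_2z^{-1}z'B_2cB_1\subseteq E(2,z^{-1})\,E(6,z')\,E(16,c)\,B_{35}.
\end{equation}

Choose $Z=\{z_\beta\colon\beta<\kappa\}$ with $G=ZB_1$. Let $\mu$ be the
cofinality of $\kappa$, and let $(\gamma_i)_{i<\mu}$ be an increasing
sequence of ordinals cofinal in $\kappa$. Put
\[Z_i=\{z_\beta\colon\ \beta<\gamma_i,\
\abs{E(2,z_\beta^{-1})}\leq\gamma_i,\ \abs{E(6,z_\beta)}\leq\gamma_i\}.\]
These sets increase with $i$, and their union is $Z$.

We choose $c_i\in G$, $i<\mu$, recursively so that
\begin{equation}
\label{eq:avoid}
c_i\notin\bigcup_{j<i}B_2Z_i^{-1}Z_jB_2c_jB_1.
\end{equation}
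By (\ref{eq:three}), the $j$-th term of the union is covered by at most
$\abs{\gamma_i}^4\cdot\abs{E(16,c_j)}<\kappa$ left translates of $B_{35}$.
Since $i<\mu$, the whole union is covered by fewer than $\kappa$ such
translates. They have diameter $\leq 70$ and $N(100)=\kappa$, so they do not
cover $G$. Hence $c_i$ exists.

Let $C_i=Z_iB_2c_i$. By (\ref{eq:avoid}), points of $C_i$ and $C_j$ are at
distance $>1$ whenever $i\neq j$. So the bounded left uniformly continuous
function
\[f(x)=\min\Big\{1,\ d\Big(x,\bigcup_{i\ \mathrm{even}}C_i\Big)\Big\}\]
is $0$ on $C_i$ for even ordinals $i$, and $1$ on $C_i$ for odd $i$.

Any $\eta\in\hat G$ is at distance $<2$ from some $z\in Z$, and so lies in
the closure of $zB_2$. For all large $i$ we have $z\in Z_i$, and then
$\eta c_i$ lies in the closure of $C_i$. Thus $f$ takes both values $0$ and
$1$ on every set $\eta G$, contrary to oscillation stability.
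\end{pf}

Recall that $G$ has {\em property} $(OB)$ if all its continuous
left-invariant pseudometrics are bounded. It is {\em Roelcke precompact} if
for every neighbourhood $V$ of the identity, $G=VFV$ with $F$ finite.

\begin{theorem}
\label{th:hjorth}
Let $G$ be a non-trivial oscillation stable topological group. For every
non-zero continuous left-invariant pseudometric $d$ on $G$, the density of
$(G,d)$ is a singular cardinal of countable cofinality. Moreover, $G$ has
property $(OB)$ and is not Roelcke precompact.
\end{theorem}

\begin{pf}
If $d$ were unbounded, every $N(r)$ would be infinite. By Lemma
\ref{l:drop}, the cardinals $N(100^n)$ would then strictly decrease, which
is impossible. This proves $(OB)$.

Let $d\neq 0$, and fix $r>0$ such that the diameter of $G$ exceeds $4r$. We
claim that $N(r)$ is infinite. Otherwise $G=FB_r$ for a finite $F$. Choose
$\eta$ so that each function $d(z,-)$, $z\in F$, has oscillation $<r$ on
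$\eta G$. Some $z\in F$ satisfies $d(z,\eta)\leq r$, so $\eta G$ has
diameter $\leq 4r$. But $\eta G$ has the same diameter as $G$.

By Lemma \ref{l:drop}, the infinite cardinals $N(r/100^n)$, $n<\omega$,
strictly increase. The density of $(G,d)$ is their supremum, which gives the
first assertion.

Finally, since $G$ is non-trivial, a pseudometric $d\neq 0$ exists. Let
$\kappa$ be the least value of $N$ on the open interval $(0,r)$, attained at
$a$, and fix $b\in(a,r)$. Then $N(a)=N(b)=\kappa$ is infinite. Put
$t=(b-a)/5$. By Lemma \ref{l:local} with $\e=t$, each set $B_thB_t$ is
covered by fewer than $\kappa$ sets of diameter $\leq a+5t=b$. Hence
finitely many sets $B_thB_t$ cannot cover $G$.
\end{pf}

\begin{corollary}
\label{c:list}
No non-trivial group in any of the following classes is oscillation stable:
\begin{itemize}
\item[1.] groups of weight, or merely of density, less than $\aleph_\omega$;
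\item[2.] metrizable groups whose weight is not a singular cardinal of
countable cofinality;
\item[3.] Roelcke precompact groups of any weight;
\item[4.] the groups $\Iso(\Sm)$ with the topology of simple convergence,
where $\m$ satisfies (\ref{eq:mn}).
\end{itemize}
\end{corollary}

\begin{pf}
In case 1, every continuous pseudometric has density $<\aleph_\omega$. In
case 2, use a compatible left-invariant metric. Case 3 is part of the
theorem. In case 4, fix $x\in\Sm$. The pseudometric $(g,h)\mapsto d(gx,hx)$
has density $\m$, which is regular.
\end{pf}

\section{Concluding remarks}

Corollaries \ref{c:small} and \ref{c:list} show where oscillation stability
breaks down for $\Iso(\Sm)$. A bounded left uniformly continuous function is
almost constant on a translate of any set of fewer than $\m$ elements, yet
some such function oscillates by a fixed amount on every right ideal of the
left completion. In particular, Hjorth's theorem cannot be extended to all
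groups by finding a function which oscillates on every translate of a
countable set.

Whether a non-trivial oscillation stable group exists remains open. By
Theorem \ref{th:hjorth} and Lemma \ref{l:drop}, the first undecided case is
a metrizable group of weight $\aleph_\omega$ whose covering numbers increase
strictly through the cardinals $\aleph_n$ as the scale tends to zero, for
every non-zero continuous left-invariant pseudometric. Can such a group be
oscillation stable?

Theorem \ref{th:pos} concerns colourings of points. For strongly
inaccessible $\m$, it would be interesting to determine how far a Lipschitz
function of $k$ variables can be simplified on a copy of $\Sm$, and whether
the answer involves weak compactness of $\m$.

\end{document}
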